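\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\oB}{\overline{B}}
\newcommand{\rto}{\rightsquigarrow}

\begin{document}

\title{An elementary proof of the rectifiability theorem for planar blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of David and Kleiner. Suppose that a pointwise doubling metric measure space blows up to topological planes at almost every point of a Borel set $U$. Then $U$ carries at most two independent Alberti representations, and if it carries two, then the measure is $2$-rectifiable on $U$. The proof counts the points in the fibers of the blown-up chart. It needs no degree theory, and its only input from the topology of the plane is the Jordan curve theorem.
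\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cheeger \cite{Ch99} showed that a doubling metric measure space with a Poincar\'e inequality, or PI space, has a measurable differentiable structure. Bate \cite{Ba15} described such structures through Alberti representations, which decompose the measure along fragments of curves: a chart of dimension $n$ gives rise to $n$ independent representations. Kleiner and Schioppa \cite{KS17} asked how this analytic structure is constrained when the space is a manifold in a scale-invariant sense.

In dimension two, David and Kleiner proved the following result. Its terminology is recalled in Section \ref{sec:prelims}.

\begin{thm}[{\cite[Theorem 1.3]{DK19}}]\label{thm:main}
Let $U$ be a Borel set of positive measure in a pointwise doubling metric measure space $(X,d,\mu)$. Assume that all blowups of $X$ at $\mu$-almost every point of $U$ are homeomorphic to $\RR^2$, and that $\mu|_U$ has $n$ $\phi$-independent Alberti representations, where $\phi\colon X\to\RR^n$ is Lipschitz. Then $n\leq 2$. If $n=2$, then $\mu|_U$ is $2$-rectifiable.
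\end{thm}

Here \emph{$2$-rectifiable} means that countably many Lipschitz images of compact subsets of $\RR^2$ cover $\mu$-almost all of $U$. The condition $\mu(U)>0$, implicit in \cite{DK19}, only excludes the zero measure. Applications to PI spaces and to linearly locally contractible surfaces are given in \cite{DK19}, and a later application appears in \cite{DE24}.

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. Like the original, it shows that when $n=2$, almost all of $U$ is covered by countably many compact sets on which $\phi$ is bilipschitz.

\subsection*{Rectifiability and earlier work}
Several other theorems derive rectifiability from differentiable structure. Bate and Li \cite{BL17} assume bounds on the $n$-dimensional densities of the measure. Bate and Weigt \cite{BW25} treat sets of finite $n$-dimensional Hausdorff measure. Caama\~no, Eriksson-Bique and Soultanis \cite{CES26} treat Lipschitz differentiability spaces that embed in a Banach space with the Radon--Nikod\'ym property. None of these hypotheses is available in Theorem \ref{thm:main}, and the only earlier proof of it that we know is the one in \cite{DK19}.

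We keep the starting point of that proof, which is that generic blowups of $\phi$ are Lipschitz quotient mappings. This fact is due to Schioppa \cite[Theorem 5.56]{Sc16} and David \cite[Corollary 5.1]{Da15}; see also \cite{CKS16}. As in \cite{DK19}, we also use the principle of Preiss \cite{Pr87} and Le Donne \cite{Le11} that the base point of a generic blowup may be moved, and Kinneberg's argument \cite[Proposition 5.4]{Ki17} that connectedness of blowups improves to linear connectivity. The idea of studying a fiber of a planar Lipschitz quotient mapping by lifting segments from its points comes from Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite[Proposition 4.3]{BJLPS99}; see also \cite{JLPS00}. We prove all that we need of these results.

\subsection*{Remarks on the proof of Theorem \ref{thm:main}}
The main difficulty in \cite{DK19} is to show that if $\phi$ looks bilipschitz at some location and scale, then it continues to do so at all smaller scales. This is done by comparing the local degrees of mappings on two different, Gromov--Hausdorff close, planes. The comparison requires the planes to be uniformly linearly contractible, and the Gromov--Hausdorff approximations to be replaced by continuous homotopy inverses. Finding a location at which to start requires the \v{C}ernavskii--V\"ais\"al\"a theorem and a compactness argument involving homology manifolds.

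We go from small scales to large ones instead, and we never compare the topology of two spaces. The argument has two steps.

The first takes place in a single blowup. Take two points of a fiber, and lift from each of them a star of segments pointing in many directions. The two lifts can end close together in at most one direction, since otherwise they would produce a Jordan curve that violates the open mapping property (Lemma \ref{lem:star}). With two directions, this bounds the size of the fibers. With $m^2$ directions, it shows that $m$ points in a fiber, however close together, give rise to $m$ well separated points in a nearby fiber.

The second step takes place at a single point $x$. Let $m$ be the largest size of a fiber in any blowup at $x$. By the first step, if $m$ sheets of $\phi$ are visible near $x$ at a small scale $r$, then they are visible at scale $2r$. Hence they are visible at essentially all small scales. A point $y$ near $x$ with $|\phi(y)-\phi(x)|$ much less than $d(x,y)$ would then lie on an $(m+1)$st sheet. So there are no such points (Proposition \ref{prop:pointwise}), and rectifiability follows at once.

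\subsection*{Structure of the paper}
Section \ref{sec:prelims} fixes definitions and states the standard facts about blowups and doubling measures that we use. Section \ref{sec:LQ} proves the known properties of generic blowups mentioned above. The two steps just described occupy Sections \ref{sec:topology} and \ref{sec:compactness}, and involve no measure. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, and Section \ref{sec:example} illustrates the argument at a branch point.

\section{Notation and preliminaries}\label{sec:prelims}

We follow the conventions of \cite{DK19}. In particular, $X$ is complete and separable, and $\mu$ is Borel regular and locally finite.

\subsection{Metric space notions}
Open and closed balls are denoted by $B(x,r)$ and $\oB(x,r)$, and $\lambda A$ denotes the space $A$ with its metric multiplied by $\lambda$. A space is \emph{metrically $D$-doubling} if $D$ balls of radius $r/2$ suffice to cover any ball of radius $r$. A complete space of this kind is \emph{proper}: its closed balls are compact. We call a space \emph{$L$-linearly connected} if any two points $a,b$ are joined by a path in $\oB(a,Ld(a,b))$.

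Let $A$ be complete and metrically $D$-doubling, let $x\in A$, and let $\phi\colon A\to\RR^n$ be $1$-Lipschitz. If $r_k\to 0$ and the triples
$$ \left(r_k^{-1}A,\ x,\ r_k^{-1}(\phi-\phi(x))\right) $$
converge in the pointed Gromov--Hausdorff sense to $(Z,z,f)$, with $Z$ complete, then $(Z,z,f)$ is the \emph{blowup of $(A,x,\phi)$ along $(r_k)$}. Omitting the mappings gives the blowups of $A$ at $x$.

We realize the convergence by isometric embeddings in a common metric space. For $y_k\in A$ and $a\in Z$, we write $y_k\rto a$, and call $a$ the \emph{rescaled limit} of $(y_k)$, if the points $y_k\in r_k^{-1}A$ converge to $a$ in that space. In particular $x\rto z$. The following facts are standard; see \cite[Chapter 8]{DS97} or \cite{Da15}.
\begin{itemize}
\item Every sequence $r_k\to 0$ has a subsequence along which a blowup exists. The space $Z$ is metrically doubling with a constant depending only on $D$, the mapping $f$ is $1$-Lipschitz, and $f(z)=0$.
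\item For $\lambda>0$, the triple $(\lambda^{-1}Z,z,\lambda^{-1}f)$ is the blowup along $(\lambda r_k)$.
\item Every point of $Z$ is a rescaled limit. Every sequence with $d(x,y_k)=O(r_k)$ has a subsequence with a rescaled limit.
\item If $y_k\rto a$ and $y_k'\rto b$, then $r_k^{-1}d(y_k,y_k')\to d(a,b)$ and $r_k^{-1}(\phi(y_k)-\phi(x))\to f(a)$.
\end{itemize}

\subsection{Metric measure space notions}
The space $(X,d,\mu)$ is \emph{pointwise doubling} if
$$ \limsup_{r\to 0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty\quad\text{for $\mu$-a.e. } x\in X. $$
The Lebesgue density theorem holds in such spaces \cite[Section 3.4]{HKST15}. Call a closed, metrically doubling set $A\subset X$ a \emph{piece} if there are $C,r_A>0$ such that
\begin{equation}\label{eqn:doubling}
\mu(B(y,r))\leq C\mu(B(y,r/2))\quad\text{for all } y\in A \text{ and } 0<r<r_A,
\end{equation}
where the balls are taken in $X$. Countably many pieces cover $\mu$-almost all of a pointwise doubling space \cite[Lemmas 2.2 and 2.3]{BL18}. By definition, the blowups of $X$ at a point of a piece $A$ are the blowups of $A$ at that point; almost everywhere, they do not depend on the piece \cite[Section 2.2]{DK19}.

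The next lemma is the form in which we use the principle of Preiss and Le Donne.

\begin{lemma}\label{lem:density}
Let $E$ be any subset of a piece $A$. For $\mu$-a.e. $x\in E$, every point of every blowup of $A$ at $x$ is a rescaled limit of points of $E$.
\end{lemma}
\begin{proof}
Let $x$ be a density point of the closure $\overline{E}$, and suppose that $y_k\rto a$ in a blowup along $(r_k)$. Choose $M\geq 1$ with $d(x,y_k)\leq Mr_k$ for all $k$. It suffices to show that $\dist(y_k,E)=o(r_k)$. If not, there is $\eta\in(0,1)$ such that
$$ B(y_k,\eta r_k)\subset B(x,2Mr_k)\setminus\overline{E} $$
for infinitely many $k$. For large $k$, \eqref{eqn:doubling} gives
$$ \mu(B(x,2Mr_k))\leq\mu(B(y_k,3Mr_k))\leq C'\mu(B(y_k,\eta r_k)), $$
with $C'$ independent of $k$. This contradicts the choice of $x$.
\end{proof}

\subsection{Alberti representations}
A \emph{fragment} is a bilipschitz mapping $\gamma$ from a non-empty compact subset of $\RR$ into $X$. Fragments are topologized by the Hausdorff distance between their graphs. An \emph{Alberti representation} of $\mu|_U$ consists of a Borel probability measure $\mathbb{P}$ on fragments and Borel measures $\nu_\gamma\ll\mathcal{H}^1|_{\operatorname{Im}\gamma}$ such that, for each Borel set $Y\subset U$, the function $\gamma\mapsto\nu_\gamma(Y)$ is Borel and
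$$ \mu(Y)=\int\nu_\gamma(Y)\,d\mathbb{P}(\gamma). $$

A \emph{cone} is a set $\{v\in\RR^n: v\cdot u\geq(1-\theta)|v|\}$, with $|u|=1$ and $0<\theta<1$. Cones $C_1,\dots,C_n$ are \emph{independent} if $v_1,\dots,v_n$ are linearly independent whenever $v_i\in C_i\setminus\{0\}$. Representations with measures $\mathbb{P}_1,\dots,\mathbb{P}_n$ are \emph{$\phi$-independent} if there are independent cones such that $(\phi\circ\gamma)'(t)\in C_i\setminus\{0\}$ for $\mathbb{P}_i$-a.e. $\gamma$ and a.e. $t$ in the domain of $\gamma$. Multiplying $\phi$ by a positive constant preserves this condition, so \emph{we assume from now on that $\phi$ is $1$-Lipschitz}.

\section{Lipschitz quotient mappings and generic blowups}\label{sec:LQ}

The results of this section are known, and their sources are given in the introduction. We use the following normalization of the notion of a Lipschitz quotient mapping.

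\begin{definition}
Let $L\geq 1$. A $1$-Lipschitz mapping $f\colon Z\to\RR^n$ is \emph{$L$-LQ} if for all $a\in Z$ and $v\in\RR^n$ there is $b\in Z$ with
\begin{equation}\label{eqn:LQ}
f(b)=v\quad\text{and}\quad d(a,b)\leq L|f(a)-v|.
\end{equation}
\end{definition}

Such a mapping is open and surjective. It also has the following lifting property, a case of \cite[Lemma 4.4]{BJLPS99}.

\begin{lemma}\label{lem:lift}
Let $Z$ be proper and let $f\colon Z\to\RR^n$ be $L$-LQ. Given $a\in Z$, a unit vector $e$, and $t>0$, there is an $L$-Lipschitz path $\alpha\colon[0,t]\to Z$ with $\alpha(0)=a$ and $f(\alpha(s))=f(a)+se$.
\end{lemma}
\begin{proof}
For $p\in\NN$, apply \eqref{eqn:LQ} repeatedly to get points $a=a_0,a_1,\dots,a_p$ with $f(a_j)=f(a)+(jt/p)e$ and $d(a_{j-1},a_j)\leq Lt/p$. The mappings $\alpha_p(s)=a_{\lfloor ps/t\rfloor}$ take values in the compact ball $\oB(a,Lt)$ and satisfy $d(\alpha_p(s),\alpha_p(s'))\leq L|s-s'|+Lt/p$. By the Arzel\`a--Ascoli argument, a subsequence converges to a path as required.
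\end{proof}

\begin{prop}\label{prop:generic}
Under the hypotheses of Theorem \ref{thm:main}, let $A$ be a piece. For $\mu$-a.e. $x\in U\cap A$ there is $L\geq 1$ such that, in every blowup $(Z,z,f)$ of $(A,x,\phi)$, the mapping $f$ is $L$-LQ and the space $Z$ is $L$-linearly connected.
\end{prop}

For $N\in\NN$, consider two conditions on a point $x\in A$. Both become weaker as $N$ increases.
\begin{itemize}
\item[(A$_N$)] For each unit vector $w\in\RR^n$ and each $r\in(0,1/N)$, there is $y\in A$ with $d(x,y)\leq r$ and $w\cdot(\phi(y)-\phi(x))\geq r/N$.
\item[(B$_N$)] For each $y\in A$ with $d(x,y)<1/N$, there are points $x=y_0,y_1,\dots,y_N=y$ in $A$ with $d(y_{j-1},y_j)\leq d(x,y)/2$ for all $j$.
\end{itemize}

\begin{lemma}\label{lem:AB}
Almost every $x\in U\cap A$ satisfies {\rm (A$_N$)} and {\rm (B$_N$)} for some $N$.
\end{lemma}
\begin{proof}
We begin with (A$_N$). For a unit vector $w$, let
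$$ h_i(w)=\min\{|w\cdot v| : v\in C_i,\ |v|=1\}. $$
The functions $h_1,\dots,h_n$ are continuous. They have no common zero, because the hyperplane $w^\perp$ cannot contain $n$ independent vectors. So for some $c>0$ the sets $W_i=\{h_i\geq c\}$ cover the unit sphere.

Fix $i$, and let $G_N$ be the set of $x\in A$ at which (A$_N$) holds for the vectors $w\in W_i$. It is closed, since $A$ is proper. It suffices to show that the Borel set $Y=(U\cap A)\setminus\bigcup_N G_N$ is null.

Let $\gamma$ be an $\ell$-Lipschitz fragment, and let $t$ be a density point of $\gamma^{-1}(A)$ at which $v=(\phi\circ\gamma)'(t)$ exists and lies in $C_i\setminus\{0\}$. For all small $r$, there are $t_+,t_-\in\gamma^{-1}(A)$ with $r/(2\ell)\leq\pm(t_\pm-t)\leq r/\ell$. Then $d(\gamma(t_\pm),\gamma(t))\leq r$ and
$$ \phi(\gamma(t_\pm))-\phi(\gamma(t))=(t_\pm-t)v+o(r). $$
Given $w\in W_i$, choose $t_+$ or $t_-$ according to the sign of $w\cdot v$. The inner product of the last expression with $w$ is then at least $c|v|r/(2\ell)-o(r)$, uniformly in $w$. Thus $\gamma(t)\in G_N$ for large $N$. It follows that for $\mathbb{P}_i$-a.e. $\gamma$, the set $\gamma^{-1}(Y)$ is Lebesgue null, and so $\nu_\gamma(Y)=0$. Hence $\mu(Y)=0$.

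Next, let $x$ be a point at which all blowups of $A$ are connected, and suppose that (B$_k$) fails for every $k$, as witnessed by $y_k\neq x$. Put $r_k=d(x,y_k)$. After passing to a subsequence, there is a blowup $(Z,z)$ along $(r_k)$, and $y_k\rto b\in Z$. As $Z$ is connected, a finite chain with steps at most $1/4$ joins $z$ to $b$. Write its intermediate points as rescaled limits. For large $k$, we obtain a chain from $x$ to $y_k$ with a fixed number of steps, each at most $r_k/2$. Since points may be repeated, this contradicts the choice of $y_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $E_N\subset A$ be the set where (A$_N$) and (B$_N$) both hold. By Lemmas \ref{lem:AB} and \ref{lem:density}, for almost every $x\in U\cap A$ there is $N\geq 2$ such that every point $a$ of every blowup $(Z,z,f)$ at $x$ is a rescaled limit of points of $E_N$. Apply the two conditions at these points and pass to subsequential rescaled limits. This gives the following, for all $a\in Z$.
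\begin{enumerate}[(i)]
\item For each unit vector $w$ and each $\rho>0$, there is $a'\in\oB(a,\rho)$ such that $w\cdot(f(a')-f(a))\geq\rho/N$.
\item Each $b\in Z$ is joined to $a$ by a chain of $N$ steps of size at most $d(a,b)/2$.
\end{enumerate}
We show that $L=2N$ works.

To verify \eqref{eqn:LQ}, we use a standard minimization in the manner of Ekeland. Given $a$ and $v$, the function
$$ g(b)=|f(b)-v|+\frac{d(a,b)}{2N} $$
attains its minimum at some point $b$ of the proper space $Z$. Suppose that $u=v-f(b)\neq 0$, and let $b'$ be given by (i) at $b$, with $w=u/|u|$. Then $|f(b')-v|^2\leq|u|^2-2|u|\rho/N+\rho^2$, so
$$ g(b')\leq g(b)-\frac{\rho}{N}+\frac{\rho^2}{2|u|}+\frac{\rho}{2N}<g(b) $$
for small $\rho$. This is impossible. Hence $f(b)=v$, and $g(b)\leq g(a)$ reads $d(a,b)\leq 2N|f(a)-v|$.

To join $a$ to $b$ by a path, let $\delta=d(a,b)$ and set $\sigma(0)=a$, $\sigma(1)=b$. By inserting chains from (ii), define $\sigma$ successively on the sets $N^{-j}\mathbb{Z}\cap[0,1]$, so that consecutive values at stage $j$ are at most $2^{-j}\delta$ apart. If $s$ belongs to stage $j$ and $s'\in[s,s+N^{-j}]$ belongs to any stage, then
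$$ d(\sigma(s),\sigma(s'))\leq N\delta\,(2^{-j-1}+2^{-j-2}+\cdots)=2^{-j}N\delta. $$
So $\sigma$ is uniformly continuous, and extends to a path from $a$ to $b$ in $\oB(a,N\delta)$.
\end{proof}

\section{Topological lemmas}\label{sec:topology}

\begin{definition}
An \emph{$L$-model} is a pair $(Z,f)$, where $Z$ is a proper, $L$-linearly connected metric space homeomorphic to $\RR^2$, and $f\colon Z\to\RR^2$ is $L$-LQ.
\end{definition}

Let $(Z,f)$ be an $L$-model. Fix $v\in\RR^2$, $t>0$, and $q\geq 2$ equally spaced unit vectors $e_1,\dots,e_q$. For each $a\in f^{-1}(v)$ and each $j$, use Lemma \ref{lem:lift} to choose a lift, starting at $a$, of the segment from $v$ to $v+te_j$. Call its endpoint $a^j$, so that
\begin{equation}\label{eqn:endpoints}
f(a^j)=v+te_j\quad\text{and}\quad d(a,a^j)\leq Lt.
\end{equation}

\begin{lemma}\label{lem:star}
If $a,b\in f^{-1}(v)$ are distinct, then $d(a^j,b^j)\leq t/(qL)$ for at most one index $j$.
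\end{lemma}
\begin{proof}
We may take $v=0$. Let $\Sigma_j$ be the closed sector formed by the rays from $0$ that meet the disk $\Delta_j=\oB(te_j,t/q)$. Its half-angle is $\arcsin(1/q)<\pi/q$, so any two of these sectors meet only at $0$.

Suppose that $d(a^j,b^j)\leq t/(qL)$. Then a path in $\oB(a^j,t/q)$ joins $a^j$ to $b^j$, and $f$ maps it into $\Delta_j$. Together with the two lifts, it forms a path from $a$ to $b$ that $f$ maps into $\Sigma_j$, and on which $f$ vanishes only at the endpoints. A path with distinct endpoints contains an arc with the same endpoints, so there is an arc $P_j$ from $a$ to $b$ with
\begin{equation}\label{eqn:arc}
f(P_j\setminus\{a,b\})\subset\Sigma_j\setminus\{0\}.
\end{equation}

If this happens for two indices $i\neq j$, then $P_i\cap P_j=\{a,b\}$. By the Jordan curve theorem, $P_i\cup P_j$ is the boundary of a connected open set $\Omega\subset Z$ with compact closure. Since $f$ is continuous and open, $V=f(\Omega)$ is bounded, connected and open, and
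$$ \partial V\subset f(\partial\Omega)\subset\Sigma_i\cup\Sigma_j. $$
Every point outside $\Sigma_i\cup\Sigma_j$ lies on a ray to infinity that avoids $\Sigma_i\cup\Sigma_j$. This ray misses $\partial V$, and hence misses the bounded set $V$. Thus $V\subset\Sigma_i\cup\Sigma_j$. Being open, $V$ omits $0$. Being connected, it therefore lies in one of the two sectors, say $\Sigma_i$. But then $f(P_j)\subset\overline{V}\subset\Sigma_i$, contrary to \eqref{eqn:arc}.
\end{proof}

Part (a) of the next lemma is a version of the finiteness theorem of \cite{BJLPS99,JLPS00}; compare \cite[Proposition 3.4]{DK19}. Part (b) is our substitute for degree theory.

\begin{lemma}\label{lem:fibers}
Let $(Z,f)$ be an $L$-model.
\begin{enumerate}[\rm (a)]
\item If $Z$ is metrically $D$-doubling, then the number of points in a fiber of $f$ is bounded in terms of $D$ and $L$.
\item If $F$ is a set of $m$ points in a fiber of $f$, then some fiber of $f$ contains $m$ points that lie within distance $2m^2L^2$ of $F$ and have mutual distances greater than $2$.
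\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $F$ be a finite subset of a fiber, and take $q=2$ and $t>\diam F$. By \eqref{eqn:endpoints}, the points $a^1,a^2$ with $a\in F$ all lie in one ball of radius $(L+1)t$. Partition this ball into at most $Q=Q(D,L)$ sets of diameter at most $t/(2L)$. By Lemma \ref{lem:star}, a point $a\in F$ is determined by the ordered pair of sets containing $a^1$ and $a^2$. So $\#F\leq Q^2$.

For (b), we may assume that $m\geq 2$. Take $q=m^2$ and $t=2qL$. There are fewer than $q$ pairs of points in $F$, so Lemma \ref{lem:star} leaves an index $j$ such that $d(a^j,b^j)>2$ for all distinct $a,b\in F$. By \eqref{eqn:endpoints}, the points $a^j$, $a\in F$, are as required.
\end{proof}

\section{A compactness argument}\label{sec:compactness}

We now count points in fibers across scales.

\begin{prop}\label{prop:pointwise}
Let $A$ be complete and metrically doubling, let $\phi\colon A\to\RR^2$ be $1$-Lipschitz, and let $x\in A$. Suppose there is $L\geq 1$ such that $(Z,f)$ is an $L$-model for every blowup $(Z,z,f)$ of $(A,x,\phi)$. Then
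\begin{equation}\label{eqn:lower}
\liminf_{A\ni y\to x}\frac{|\phi(y)-\phi(x)|}{d(x,y)}>0.
\end{equation}
\end{prop}
\begin{proof}
Let $m$ be the largest number of points in any fiber of any blowup of $(A,x,\phi)$. It is finite by Lemma \ref{lem:fibers}(a). Put $R=2m^2L^2+2$.

Call a blowup $(Z,z,f)$ \emph{full} if some fiber of $f$ has $m$ points in $\oB(z,R+1)$. Call a scale $r>0$ \emph{crowded} if there are $y_1,\dots,y_m\in A\cap B(x,Rr)$ such that
$$ d(y_i,y_j)>r\quad\text{and}\quad|\phi(y_i)-\phi(y_j)|<\frac{r}{4L}\qquad\text{whenever } i\neq j. $$

\begin{claim}\label{claim:crowded}
Let $(Z,z,f)$ be a blowup along $(r_k)$.
\begin{enumerate}[\rm (a)]
\item If every $r_k$ is crowded, then the blowup is full.
\item If the blowup is full, then $2r_k$ is crowded for all large $k$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:crowded}]
In (a), subsequential rescaled limits give points $b_1,\dots,b_m\in\oB(z,R)$ with mutual distances at least $1$ and with $|f(b_i)-f(b_1)|\leq 1/(4L)$. By \eqref{eqn:LQ}, each $b_i$ is within $1/4$ of a point of the fiber through $b_1$. These $m$ points are distinct and lie in $\oB(z,R+1)$.

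In (b), Lemma \ref{lem:fibers}(b) gives $m$ points of one fiber, with mutual distances greater than $2$, in the ball $\oB(z,R+1+2m^2L^2)=\oB(z,2R-1)$. Write them as rescaled limits. For large $k$, the approximating points show that $2r_k$ is crowded.
\end{proof}

It follows that there is $r_0>0$ such that $2r$ is crowded whenever $r\leq r_0$ is crowded. Otherwise there would be crowded scales $r_k\to 0$ with no $2r_k$ crowded, and a blowup along a subsequence would contradict the claim.

There are also arbitrarily small crowded scales. Indeed, some blowup has a fiber with $m$ points. A suitable rescaling of it is a full blowup, to which part (b) of the claim applies. Starting from a sufficiently small crowded scale and doubling repeatedly, we conclude that
\begin{equation}\label{eqn:allscales}
\text{every interval } (\rho,2\rho] \text{ with } 0<\rho\leq r_0 \text{ contains a crowded scale.}
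\end{equation}

Now suppose that \eqref{eqn:lower} fails. Then there are points $y_k\neq x$, converging to $x$, with $|\phi(y_k)-\phi(x)|=o(d(x,y_k))$. Let $T=(L+1)(R+2)$. For large $k$, \eqref{eqn:allscales} provides crowded scales $r_k$ with
$$ Tr_k\leq d(x,y_k)<2Tr_k. $$
After passing to a subsequence, there is a blowup $(Z,z,f)$ along $(r_k)$, and $y_k\rto b$, where $d(z,b)\geq T$ and $f(b)=0$.

This blowup is full, so some fiber $f^{-1}(v)$ has $m$ points in $\oB(z,R+1)$. In particular $|v|\leq R+1$. By \eqref{eqn:LQ}, the same fiber contains a point $b'$ with $d(b,b')\leq L(R+1)$. Since
$$ d(z,b')\geq T-L(R+1)>R+1, $$
the fiber has at least $m+1$ points. This contradicts the definition of $m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Countably many pieces cover almost all of $U$. It is therefore enough to fix a piece $A$ with $\mu(U\cap A)>0$, and to show that $n\leq 2$ and that $\mu|_{U\cap A}$ is $2$-rectifiable if $n=2$. By the hypothesis and Proposition \ref{prop:generic}, almost every $x\in U\cap A$ has the following property: for some $L=L(x)$ and every blowup $(Z,z,f)$ of $(A,x,\phi)$, the space $Z$ is an $L$-linearly connected topological plane and $f\colon Z\to\RR^n$ is $L$-LQ.

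Suppose that $n\geq 3$, and take one such blowup. The first two coordinates $(f_1,f_2)$ of $f$ form an $L$-LQ mapping to $\RR^2$, so $(Z,(f_1,f_2))$ is an $L$-model. Its fibers are infinite, because $f$ maps onto $\RR^n$. This contradicts Lemma \ref{lem:fibers}(a). Hence $n\leq 2$.

If $n=2$, then Proposition \ref{prop:pointwise} shows that almost every point of $U\cap A$ lies in one of the closed sets
$$ F_j=\left\{x\in A : |\phi(y)-\phi(x)|\geq\frac{d(x,y)}{j}\ \text{ for all } y\in A\cap B(x,1/j)\right\},\qquad j\in\NN. $$
Since $A$ is proper, $F_j$ is a countable union of compact sets $K$ of diameter less than $1/j$. On each such $K$ the mapping $\phi$ is bilipschitz, so $K$ is the image of the compact set $\phi(K)\subset\RR^2$ under the Lipschitz mapping $(\phi|_K)^{-1}$. Thus $\mu|_{U\cap A}$ is $2$-rectifiable.
\end{proof}

\section{An example}\label{sec:example}

The standard winding map shows why we count $m$ sheets, and do not try to prove that $m=1$.

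\begin{example}
Let $A=\mathbb{C}$ and $\phi(re^{i\theta})=\frac{r}{2}e^{2i\theta}$. Away from $0$, the differential of $\phi$ has singular values $1/2$ and $1$, and $(\mathbb{C},\phi)$ is a $2$-model. By homogeneity, every blowup of $(A,0,\phi)$ is $(\mathbb{C},0,\phi)$. So Proposition \ref{prop:pointwise} applies at $x=0$, with $m=2$. Its conclusion holds although $\phi$ is not injective on any neighborhood of $0$.

The exceptional index in Lemma \ref{lem:star} also occurs here. The lifts of the segment from $1/2$ to $0$ that start at $1$ and at $-1$ both end at the origin.
\end{example}

\begin{thebibliography}{BJLPS99}

\bibitem[Ba15]{Ba15} D.~Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 421--482.

\bibitem[BL17]{BL17} D.~Bate and S.~Li, \emph{Characterizations of rectifiable metric measure spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 1--37.

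\bibitem[BL18]{BL18} D.~Bate and S.~Li, \emph{Differentiability and Poincar\'e-type inequalities in metric measure spaces}, Adv. Math. \textbf{333} (2018), 868--930.

\bibitem[BW25]{BW25} D.~Bate and J.~Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.

\bibitem[BJLPS99]{BJLPS99} S.~Bates, W.~B. Johnson, J.~Lindenstrauss, D.~Preiss, and G.~Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. \textbf{9} (1999), 1092--1127.

\bibitem[CES26]{CES26} I.~Caama\~no, S.~Eriksson-Bique, and E.~Soultanis, \emph{Embeddability and rectifiability of Lipschitz differentiability spaces}, arXiv:2609.06700.

\bibitem[Ch99]{Ch99} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem[CKS16]{CKS16} J.~Cheeger, B.~Kleiner, and A.~Schioppa, \emph{Infinitesimal structure of differentiability spaces, and metric differentiation}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 104--159.

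\bibitem[DS97]{DS97} G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem[Da15]{Da15} G.~C. David, \emph{Tangents and rectifiability of Ahlfors regular Lipschitz differentiability spaces}, Geom. Funct. Anal. \textbf{25} (2015), 553--579.

\bibitem[DE24]{DE24} G.~C. David and S.~Eriksson-Bique, \emph{Analytically one-dimensional planes and the combinatorial Loewner property}, arXiv:2408.17279.

\bibitem[DK19]{DK19} G.~C. David and B.~Kleiner, \emph{Rectifiability of planes and Alberti representations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 723--756. Numbering refers to arXiv:1611.05284.

\bibitem[HKST15]{HKST15} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem[JLPS00]{JLPS00} W.~B. Johnson, J.~Lindenstrauss, D.~Preiss, and G.~Schechtman, \emph{Uniform quotient mappings of the plane}, Michigan Math. J. \textbf{47} (2000), 15--31.

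\bibitem[Ki17]{Ki17} K.~Kinneberg, \emph{Conformal dimension and boundaries of planar domains}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6511--6536.

\bibitem[KS17]{KS17} B.~Kleiner and A.~Schioppa, \emph{PI spaces with analytic dimension 1 and arbitrary topological dimension}, Indiana Univ. Math. J. \textbf{66} (2017), 495--546.

\bibitem[Le11]{Le11} E.~Le~Donne, \emph{Metric spaces with unique tangents}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011), 683--694.

\bibitem[Pr87]{Pr87} D.~Preiss, \emph{Geometry of measures in $\RR^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987), 537--643.

\bibitem[Sc16]{Sc16} A.~Schioppa, \emph{Derivations and Alberti representations}, Adv. Math. \textbf{293} (2016), 436--528.

\end{thebibliography}

\end{document}
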